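# A spin-symmetry bound on the molecular content of X(6900)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flatté-type fits to the di-$J/\psi$ and $J/\psi\psi(3686)$ spectra leave open whether $X(6900)$ is a confining state or a molecule of a nearby closed channel. We examine this question for $J^{PC}=2^{++}$, using the fact that central forces conserve the total quark spin and the total orbital angular momentum separately. An exact flux sum rule for the pole gives an upper bound on the weight of each closed channel. The bound keeps the physical thresholds, and holds for central interactions of any strength and for any number of compact states. If $S$-wave $J/\psi J/\psi$ and $J/\psi\psi(3686)$ decays saturate the width, as those fits assume, then $J/\psi\psi(3770)$, $J/\psi\psi_2(3823)$ and $J/\psi\psi_3(3842)$ together have a weight of at most 0.23–0.42, depending on how the width is shared. A pure $\chi_{c0}\chi_{c2}$ component is limited to 0.22–0.29. The three molecular solutions of Cao *et al.* exceed the bound by factors of about four to six. Since the saturation is not established experimentally, the bound is also given for general branching ratios.

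## I. Introduction

The $X(6900)$ was discovered by LHCb in the di-$J/\psi$ spectrum [1]. The latest CMS fit gives $M=6847\pm10\pm15$ MeV and $\Gamma=135^{+16}_{-14}\pm14$ MeV [2], and the CMS angular analysis favors $J^{PC}=2^{++}$ [3]. ATLAS has measured the ratio of the $J/\psi\psi(3686)$ and $J/\psi J/\psi$ partial widths to be $1.08\pm0.20^{+0.40}_{-0.17}$ [4].

Its internal structure is still disputed. Ref. [5] applied the pole counting rule (PCR) [6] and the spectral density function sum rule (SDFSR) [7,8] to Flatté fits. For each of the channels $J/\psi\psi(3770)$, $J/\psi\psi_2(3823)$ and $J/\psi\psi_3(3842)$, it found a confining and a molecular solution of equal quality. Ref. [9] added the $J/\psi\psi(3686)$ data and confirmed that a molecule of that channel is disfavored, but found that $\chi_{c0}\chi_{c2}$, $\chi_{c1}\chi_{c1}$ and $J/\psi\psi(3770)$ molecules remain possible. Refs. [10,11] studied the compositeness and the poles within particular unitarized amplitudes. Ref. [12] used heavy quark spin symmetry to select channels, and retained the $S$-wave transition $J/\psi\psi(3770)\to J/\psi J/\psi$ with a free strength.

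That transition, however, changes the total orbital angular momentum of the four quarks from 2 to 0, which a central force cannot do. The selection rule alone proves little, because near a threshold the splittings of the charmonium masses can amplify a small violation. In this paper these splittings are kept exactly, and their largest possible effect is determined. The channels concerned are listed in Tab. I.

Several ingredients are borrowed. The spin decomposition of molecules, and its breaking by threshold splittings, are familiar from Ref. [13]. The idea that fast decay protects a broken symmetry is due to Morinaga and Wilkinson, for isospin in compound nuclei [14]. Partial widths are defined by fluxes as in Ref. [15]. To our knowledge the bound in Eq. (10), its attainability and its consequences for $X(6900)$ are new. No data are refitted, and all numbers follow from closed formulas.

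**Table I.** $S$-wave channels with $J^{PC}=2^{++}$. Here $p_\alpha$ is the ${}^5S_2$ content of channel $\alpha$, and $\delta_\alpha$ and $w$ are defined in Eq. (11). Energies are in MeV.

| Channel | Threshold | $p_\alpha$ | $\delta_\alpha$ | $w$ of the block |
|---|---|---|---|---|
| $J/\psi\psi(3686)$ | 6783.0 | 0.957 | −3.8 | 17.8 |
| $J/\psi\psi(3770)$ | 6870.6 | 0.043 | 83.8 | 17.8 |
| $J/\psi\psi_2(3823)$ | 6919.1 | 0 | – | 17.8 |
| $J/\psi\psi_3(3842)$ | 6939.6 | 0 | – | 17.8 |
| $\chi_{c0}\chi_{c2}$ | 6970.9 | 2/9 | −79.7 | 48.6 |
| $\chi_{c1}\chi_{c1}$ | 7021.4 | 1/12 | −29.2 | 48.6 |
| $\chi_{c1}\chi_{c2}$ | 7066.9 | 1/2 | 16.3 | 48.6 |
| $\chi_{c2}\chi_{c2}$ | 7112.4 | 7/36 | 61.8 | 48.6 |

## II. Parameterization and flux sum rule

Let $P$ project on the ${}^5S_2$ configuration, that is, on total quark spin $S=2$ and total orbital angular momentum $L=0$. The orbital motion inside the charmonia is included in $L$.

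The channels are grouped into blocks. A block contains the channels made from one pair of charmonium spin multiplets with one relative orbital momentum $\ell$. The $2^3S$ and $1^3D$ levels count as one multiplet, since they mix:

$$
\begin{aligned}
\psi(3686)&=\cos\theta\,|2^3S_1\rangle-\sin\theta\,|1^3D_1\rangle,\\
\psi(3770)&=\sin\theta\,|2^3S_1\rangle+\cos\theta\,|1^3D_1\rangle,
\end{aligned}\tag{1}
$$

with $\theta=(12\pm2)^\circ$ [16]. Any finite number of compact tetraquark states forms one further block. The projector $P$ acts within each block and does not depend on the meson separation $r$.

The Hamiltonian is

$$
H=K+\Delta+V+W. \tag{2}
$$

Here $K$ is the nonrelativistic kinetic energy, with one reduced mass $\mu$ per block. The matrix $\Delta$ contains the physical thresholds and the mass matrix of the compact states. The charmonia are treated as stable, as in Refs. [5,9]. Three assumptions are made.

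1. $V$ is Hermitian, acts only at $r<R$ and on the compact states, and commutes with $P$. It is otherwise arbitrary. It covers the color-electric forces, quark exchange and the hyperfine spin-spin force, all of which conserve $L$ and $S$.
2. $W$ is the remaining noncentral interaction. It is Hermitian, has the same support as $V$, and satisfies $\|(1-P)WP\|\le w'$. The usual leading-order treatment has $w'=0$, but we keep $w'$ in the formulas.
3. In every block, $\|(1-P)\Delta P\|\le w_0$. We take $w_0=69$ MeV, the largest value among the charmonium pairs below 7.12 GeV (see the Appendix). For heavier pairs and for compact states it is an assumption.

A pole at $E=M-i\Gamma/2$, with $\Gamma>0$, corresponds to a solution of $H\Psi=E\Psi$ with radial functions $u_\alpha(r)$. In an $S$ wave, $u_\alpha=a_\alpha e^{ik_\alpha(r-R)}$ for $r>R$. Since $\mathrm{Im}\,k_\alpha^2=-\mu\Gamma$, each channel is either outgoing ($\mathrm{Re}\,k_\alpha>0$) or closed ($\mathrm{Im}\,k_\alpha>0$).

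The $S$-wave channels $J/\psi J/\psi$, $J/\psi\psi(3686)$ and $J/\psi\psi(3770)$ are labeled 1, 2 and 3. We consider the sheet on which 1 and 2 are outgoing and 3 is closed. Further decays are allowed into any channel annihilated by $P$, such as $D$-wave $J/\psi J/\psi$, $\eta_c\eta_c$, $\eta_c\chi_{cJ}$ and $J/\psi h_c$. Decays into $D$-wave $\chi_{c0}\chi_{c0}$ and $D$-wave $J/\psi\psi(3686)$, both close to threshold, are neglected.

We normalize $\Psi$ to one over the compact states, the closed channels at all $r$, and the outgoing channels at $r<R$. The contribution of a closed channel to this norm is its weight $\mathcal X_\alpha$. For a bound state this is the usual compositeness. The branching ratios are

$$
B_\alpha=\frac{j_\alpha}{\Gamma},\qquad j_\alpha=\frac1\mu\,\mathrm{Im}\,(u_\alpha^*u_\alpha')\Big|_{r=R}. \tag{3}
$$

The imaginary part of $\langle\Psi|(H-E)\Psi\rangle=0$ shows that the $B_\alpha$ of the outgoing channels add up to one. Everything below holds for every $R$ that exceeds the range of the forces.

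### A. Sum rule

Let $T$ be the part of $\mathcal X_3$ that lies at $r>R$. Let $\langle\cdots\rangle$ denote the expectation value over the rest of the normalization region, so that $\langle1\rangle=1-T$.

Take the scalar product of $(H-E)\Psi=0$ with $P\Psi$ over this region, and keep the imaginary part. Since $PV$ is Hermitian, $V$ drops out. The kinetic term leaves only a surface term in channels 1–3. Hence

$$
\sum_{\alpha,\beta=1}^3\frac1\mu\,\mathrm{Im}\,\big(u_\alpha^*P_{\alpha\beta}u_\beta'\big)\Big|_{R}
=\Gamma\langle A\rangle+\langle i[W,P]\rangle,\qquad
A\equiv P+\frac{i}{\Gamma}[\Delta,P]. \tag{4}
$$

The Hermitian matrix $A$ contains no interaction between the charmonia.

We have $P_{11}=1$. By Eq. (1), $P$ projects on the vector $(\cos\theta,\sin\theta)$ in channels 2 and 3. The exterior waves give

$$
|a_2|^2=\frac{\mu\Gamma B_2}{\mathrm{Re}\,k_2},\qquad
|a_3|^2=2T\,\mathrm{Im}\,k_3=\frac{\mu\Gamma T}{|\mathrm{Re}\,k_3|},\qquad j_3=-\Gamma T .
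$$

The left side of Eq. (4) is therefore

$$
\Gamma\big(B_1+B_2\cos^2\theta-T\sin^2\theta\big)+\frac{\sin\theta\cos\theta}{\mu}\,\mathrm{Re}\big[(k_2^*+k_3)a_2^*a_3\big].
$$

This gives the sum rule

$$
B_1+B_2\cos^2\theta=\langle A\rangle+T\sin^2\theta+I+\epsilon , \tag{5}
$$

where the interference term $I$ and the contribution $\epsilon$ of $W$ obey

$$
|I|\le2\sigma\sqrt{B_2T},\qquad
\sigma^2=\frac{\sin^2\theta\cos^2\theta\,|k_2^*+k_3|^2}{4\,\mathrm{Re}\,k_2\,|\mathrm{Re}\,k_3|},\qquad
|\epsilon|\le\frac{w'}{\Gamma}. \tag{6}
$$

Without mixing, Eq. (5) says that the ${}^5S_2$ branching ratio equals the ${}^5S_2$ weight of the state. The commutator in $A$ describes the conversion between configurations during the lifetime $1/\Gamma$.

### B. Bound on the weights

Put $C=(1-P)\Delta P$. With respect to $P\oplus(1-P)$,

$$
A=\begin{pmatrix}1&-iC^\dagger/\Gamma\\ iC/\Gamma&0\end{pmatrix}. \tag{7}
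$$

Each singular value $w$ of $C$ gives the eigenvalues $\frac12\pm\sqrt{\frac14+w^2/\Gamma^2}$, and the other eigenvalues are 0 or 1. Thus

$$
A\le\tau_0\equiv\frac12+\sqrt{\frac14+\frac{w_0^2}{\Gamma^2}} . \tag{8}
$$

Let $e_\alpha$ be the unit vector of a closed channel in Tab. I. For $\tau\ge\tau_0$ define, within its block,

$$
\beta_\alpha(\tau)=\langle e_\alpha|(\tau-A)^{-1}|e_\alpha\rangle .
$$

This is finite because $w<w_0$ in these blocks. The Cauchy–Schwarz inequality gives $|\langle e_\alpha|u\rangle|^2\le\beta_\alpha\langle u|\tau-A|u\rangle$ at each $r$, and $\tau-A\ge0$ in all other blocks. Integrating,

$$
\frac{\mathcal X_\alpha-\delta_{\alpha3}T}{\beta_\alpha}\le\tau(1-T)-\langle A\rangle .
$$

Eliminating $\langle A\rangle$ with Eq. (5), we obtain

$$
\frac{\mathcal X_\alpha}{\beta_\alpha}\le\tau-B_1-B_2\cos^2\theta+\frac{w'}{\Gamma}+2\sigma\sqrt{B_2T}-D_\alpha T,\qquad
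D_\alpha=\tau-\sin^2\theta-\frac{\delta_{\alpha3}}{\beta_3}. \tag{9}
$$

All $D_\alpha$ are positive; in particular, $2\times2$ inversion gives $D_3=|A_{23}|^2/(\tau-\cos^2\theta)$. The last two terms of Eq. (9) are then at most $\sigma^2B_2/D_\alpha$, whatever the value of $T$. The main result follows:

$$
\boxed{\;\mathcal X_\alpha\le\beta_\alpha(\tau)\Big[\tau-B_1-\kappa_\alpha B_2+\frac{w'}{\Gamma}\Big]\quad\text{for all }\tau\ge\tau_0,\qquad
\kappa_\alpha=\cos^2\theta-\frac{\sigma^2}{D_\alpha}.\;} \tag{10}
$$

The function $\beta_\alpha$ has a closed form. In each block of Tab. I, $P=|s\rangle\langle s|$ has rank one. Define

$$
p_\alpha=|\langle e_\alpha|s\rangle|^2,\qquad
\delta_\alpha=\Delta_\alpha-\sum_\beta p_\beta\Delta_\beta,\qquad
w^2=\sum_\alpha p_\alpha\delta_\alpha^2 . \tag{11}
$$

The matrix $A$ vanishes outside the plane spanned by $s$ and the unit vector $t=Cs/w$, and $\langle e_\alpha|t\rangle=(\delta_\alpha/w)\langle e_\alpha|s\rangle$. Inverting Eq. (7) in that plane gives

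$$
\beta_\alpha(\tau)=\frac1\tau\left[1+p_\alpha\,\frac{\tau\Gamma^2+w^2+\delta_\alpha^2}{\tau(\tau-1)\Gamma^2-w^2}\right]. \tag{12}
$$

### C. Attainability

For $B_2=w'=0$ and $p_\alpha<B_1\le1$, the minimum of Eq. (10) over $\tau$ cannot be lowered without further assumptions on $V$. We show this by constructing a suitable $V$.

The function $f(\tau)=(\tau-B_1)\beta_\alpha(\tau)$ tends to 1 from below at large $\tau$. It therefore has a minimum at some $\tau_*\ge\tau_0$. Put $g=(\tau_*-A)^{-1}e_\alpha$, so that $\beta_\alpha'(\tau_*)=-\|g\|^2$. The condition $f'(\tau_*)\ge0$ reads

$$
q\equiv(\tau_*-B_1)\,\|g\|^2/\beta_\alpha\le1,
$$

with equality if $\tau_*>\tau_0$.

Give the weight $q$ to $g/\|g\|$. Give the weight $1-q$ to an eigenvector of $A$ with eigenvalue $\tau_0$, taken in the block with $w=w_0$. This state has

$$
\langle\tau_*-A\rangle=q\beta_\alpha/\|g\|^2=\tau_*-B_1,\qquad
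\mathcal X_\alpha=q\beta_\alpha^2/\|g\|^2=f(\tau_*).
$$

Multiply it by a smooth radial function of nonconstant phase, supported in $0<r<R$. Then add outgoing $S$- and $D$-wave $J/\psi J/\psi$ waves with fluxes $\Gamma B_1$ and $\Gamma(1-B_1)$. Cut these off in thin layers below $R$, with norms $nB_1$ and $n(1-B_1)$, and rescale the rest to the norm $1-n$. The resulting $\Psi$ satisfies Eq. (5) and total flux conservation exactly, and it has $\mathcal X_\alpha=(1-n)f(\tau_*)$ with $n$ arbitrarily small.

The residual $\eta=(E-K-\Delta)\Psi$ vanishes for $r>R$. The two flux identities state that $\mathrm{Im}\langle P\Psi|\eta\rangle=\mathrm{Im}\langle(1-P)\Psi|\eta\rangle=0$.

In each of the sectors $P$ and $1-P$, let $\Phi=(\mathrm{Re}\,\Psi,\mathrm{Im}\,\Psi)$ and $Y=(\mathrm{Re}\,\eta,\mathrm{Im}\,\eta)$ be two-column arrays restricted to $r<R$, and let $G=\Phi^T\Phi$. The flux identity makes $\Phi^TY$ symmetric. Hence

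$$
V=YG^{-1}\Phi^T+\Phi G^{-1}Y^T-\Phi G^{-1}(\Phi^TY)G^{-1}\Phi^T \tag{13}
$$

is real and symmetric, and $V\Phi=Y$. The sum over the two sectors is a nonlocal, time-reversal invariant interaction that commutes with $P$ and has $\Psi$ as a pole solution.

## III. Molecular weights and pole counting

We take the central CMS values $M=6847$ MeV and $\Gamma=135$ MeV as the pole parameters. Then $\tau_0=1.215$ and $\sigma^2=0.0311$. Tab. II gives the bounds for $B_1+B_2=1$, the hypothesis of Refs. [5,9]. The ATLAS ratio suggests $B_2\approx1/2$. Since flux ratios at a broad pole differ from Breit-Wigner ratios, the whole range of $B_2$ is shown.

**Table II.** Upper limits on the weights for $B_1+B_2=1$ and $w'=0$, rounded upward.

| Component | $\tau$ | $\beta$ | $\kappa$ | $B_2=0$ | $B_2=\frac12$ | $B_2=1$ |
|---|---|---|---|---|---|---|
| $J/\psi\psi(3770)+J/\psi\psi_2+J/\psi\psi_3$ | $\tau_0$ | 1.059 | 0.820 | 0.23 | 0.33 | 0.42 |
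| $J/\psi\psi_2+J/\psi\psi_3$ | $\tau_0$ | 0.823 | 0.930 | 0.18 | 0.21 | 0.24 |
| $\chi_{c1}\chi_{c1}$ | 1.25 | 1.319 | 0.931 | 0.33 | 0.38 | 0.43 |
| $\chi_{c0}\chi_{c2}$ | 1.40 | 1.407 | 0.934 | 0.57 | 0.61 | 0.66 |
| $\chi_{c0}\chi_{c2}$, no other $S$-wave $\chi_c\chi_c$ | $\tau_0$ | 1.007 | 0.930 | 0.22 | 0.26 | 0.29 |

### A. $J/\psi\,\psi(1D)$ couplings

The matrix $A$ annihilates the $J/\psi\psi_2$ and $J/\psi\psi_3$ channels, so their sum is bounded with $\beta=1/\tau$. Since $\beta_3\ge1/\tau$, the bound for channel 3 also holds for the total weight $\mathcal X_D$ of all three channels:

$$
\mathcal X_D\le1.06\,\big(1.215-B_1-0.82\,B_2+w'/\Gamma\big). \tag{14}
$$

The result depends only moderately on the inputs. For $\Gamma=115$ MeV, the first row of Tab. II becomes 0.28, 0.37 and 0.47. For the narrowest ATLAS fit ($M=6860$ MeV, $\Gamma=82$ MeV) it becomes 0.38, 0.45 and 0.52. Taking $\theta=14^\circ$ changes the first entry to 0.25.

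Conversely, $\mathcal X_D\ge1/2$ requires $B_1+0.82B_2\le0.75+w'/\Gamma$. If the $S$-wave decays saturate the width, this needs $w'>34$ MeV for $B_2=0$, or $w'>22$ MeV for $B_2=1/2$. Using $\tau=1.45$, a weight $\mathcal X_D\ge0.8$ requires $B_1+0.69B_2\le0.42+w'/\Gamma$.

### B. $\chi_c\chi_c$ couplings

A $\chi_{c1}\chi_{c1}$ component cannot dominate. For $\chi_{c0}\chi_{c2}$ the general limit lies somewhat above one half, but it can be approached only if the other $\chi_c\chi_c$ channels are coherently present.

If they are absent, as in the three-channel amplitude of Ref. [9], the contribution of this block to $\langle\tau-A\rangle$ is exactly $(\tau-p_\alpha)\mathcal X_\alpha$. Then $\beta_\alpha$ in Eq. (10) is replaced by $1/(\tau-p_\alpha)$, which gives the last row of Tab. II.

The sum over all four $\chi_c\chi_c$ channels is not constrained, because their ${}^5S_2$ combination can decay freely. The $J/\psi\psi(3686)$ channel is almost pure ${}^5S_2$, so the evidence against that molecule remains that of Refs. [5,9].

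### C. Pole counting

Near a closed threshold, the Flatté denominator is

$$
\frac{k^2}{2\mu}-E_f+\frac i2\big(\Gamma_0+\tilde gk\big).
$$

Its zeros are $k_{\rm II}=-a+ib$ and $k_{\rm III}=a-ib'$, with $a,b>0$ and $b'=b+\mu\tilde g$. The sheet-II pole has $\Gamma=2ab/\mu=\Gamma_0-\tilde ga$. Only the bare state decays in this model, so $\Gamma=(1-\mathcal X)\Gamma_0$. Therefore

$$
\mathcal X=1-\frac{\Gamma}{\Gamma_0}=\frac{b'-b}{b'+b},\qquad
\frac{|k_{\rm III}|}{|k_{\rm II}|}\le\frac{b'}{b}=\frac{1+\mathcal X}{1-\mathcal X}. \tag{15}
$$

This is the inelastic form of the relation between pole positions and compositeness in Ref. [8]. With the first row of Tab. II, the ratio of the pole momenta is at most 1.6 for $B_2=0$ and 2.0 for $B_2=1/2$. A second nearby pole is thus required, which is the PCR signature of a confining state.

The $S$-$S$ solutions of Ref. [5] have $B_1=1$ and can be tested directly. In their relativistic parameterization, the imaginary part of the pole equation gives

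$$
\mathcal X=1-\frac{M\Gamma}{M_2\Gamma_0},\qquad \Gamma_0=g_{21}\,\mathrm{Re}\sqrt{1-4m_{J/\psi}^2/E^2},
$$

where $M_2$ and $g_{21}$ are the fitted line-shape mass and di-$J/\psi$ coupling. The results are in Tab. III.

**Table III.** Solutions of Ref. [5] at their central values, compared with Eq. (10) at $\tau=\tau_0$ and $w'=0$. Each bound uses the width of that solution. Widths are in MeV.

| Closed channel | Solution | $\Gamma$ | $\Gamma_0$ | $\mathcal X$ | Bound |
|---|---|---|---|---|---|
| $J/\psi\psi(3770)$ | I (confining) | 136 | 148 | 0.08 | 0.226 |
| $J/\psi\psi(3770)$ | II (molecular) | 194 | 465 | 0.58 | 0.151 |
| $J/\psi\psi_2(3823)$ | I (confining) | 344 | 457 | 0.24 | 0.037 |
| $J/\psi\psi_2(3823)$ | II (molecular) | 222 | 454 | 0.50 | 0.082 |
| $J/\psi\psi_3(3842)$ | I (confining) | 234 | 260 | 0.10 | 0.075 |
| $J/\psi\psi_3(3842)$ | II (molecular) | 226 | 454 | 0.50 | 0.079 |

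In the last row, computing $\mathcal X$ from the tabulated closed-channel coupling gives 0.46 instead, which does not affect the comparison.

All three molecular solutions violate the bound. Restoring them would need $w'$ above 60 MeV in the first case and of about 100 MeV in the other two, whereas the $2S$–$1D$ mixing element is 18 MeV. The confining solution with $J/\psi\psi(3770)$ satisfies the bound, and the one with $J/\psi\psi_3$ misses it only marginally.

The values of $\mathcal X$ in Tab. III neglect the range of the forces, as PCR and SDFSR do. A finite-range interaction might reproduce the same line shapes. Its pole would still obey Eq. (10), and so would not be a molecule of these channels.

### D. Virtual states

Ref. [9] also considers a $J/\psi\psi(3770)$ virtual state, which lies on a sheet not covered above. It can be constrained under stronger assumptions. Take $R\to0$ and $W=0$, keep only the $S$-wave $J/\psi J/\psi$ and $J/\psi\psi(2S,1D)$ blocks, and allow compact states with $C=0$.

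At the real threshold energy of channel 3, write $u_3=a_3(1-\gamma r)$, where $\gamma$ is the inverse scattering length. The absorbed flux is $J=j_1+j_2=|a_3|^2\,\mathrm{Im}\,\gamma/\mu$. The right side of Eq. (4) now vanishes, so

$$
J\cos^2\theta-j_2\sin^2\theta=\frac{\sin\theta\cos\theta}{\mu}\,\mathrm{Im}\big[(\gamma-ik_2)a_2^*a_3\big].
$$

Using $j_2=k_2|a_2|^2/\mu\le J$ on both sides gives

$$
\mathrm{Im}\,\gamma\le\frac{\tan^22\theta}{4k_2}\,|\gamma-ik_2|^2,\qquad k_2\simeq544\ \text{MeV}. \tag{16}
$$

For $|\gamma|\le k_2$ this implies $\mathrm{Im}\,\gamma\le54$ MeV, for either sign of $\mathrm{Re}\,\gamma$. A nearby virtual state must therefore be only weakly inelastic, although a cusp from such a state is not excluded. By comparison, the molecular $J/\psi\psi(3770)$ solution of Ref. [5] has $\gamma\simeq(-50+930i)$ MeV, for which the right side of Eq. (16) is 14 MeV.

## IV. Conclusion

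The separate conservation of $L$ and $S$ by central forces gives an exact sum rule for the $X(6900)$ pole, and from it an upper bound on the weight of each nearby closed channel. Apart from the stated limits on noncentral forces, the bound needs only the pole position, the $S$-wave branching ratios, the charmonium masses and one mixing angle. For $B_2=w'=0$ it is optimal.

Under the decay hypothesis of Refs. [5,9], and with noncentral forces between the charmonia neglected, the ambiguity of Ref. [5] is resolved against its molecular solutions. The resonance cannot be dominated by $J/\psi\psi(3770)$, $J/\psi\psi_2(3823)$, $J/\psi\psi_3(3842)$ or $\chi_{c1}\chi_{c1}$. Nor can it be dominated by $\chi_{c0}\chi_{c2}$ without its spin partners.

This does not prove that $X(6900)$ is compact. A coherent ${}^5S_2$ combination of all the $\chi_c\chi_c$ channels and a weakly inelastic virtual state remain allowed. Moreover, $B_1+B_2$ has not been measured, and constituent decays such as $\psi(3770)\to D\bar D$ would lower it. Eq. (10) shows how much of the width a molecule must place outside the two $S$-wave channels. The most useful measurements are therefore the $D$-wave share of the $J/\psi J/\psi$ signal and the rates into $\eta_c\eta_c$, $\eta_c\chi_{cJ}$, $J/\psi h_c$ and $J/\psi D\bar D$.

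## Appendix: Values of parameters

The masses are those of Ref. [5], together with $m_{\chi_{c2}}=3556.2$ MeV [17].

In the $S$-wave $J/\psi\psi(2S,1D)$ block, Eq. (1) gives $p_3=\sin^2\theta$ and $w=87.6\sin\theta\cos\theta=17.8$ MeV. At the CMS pole, $k_2=8.861-3.809i$ and $k_3=-4.894+6.896i$ in units of $\sqrt{2\mu\cdot1\,\text{MeV}}$, which gives $\sigma^2=0.0311$.

For $S$-wave $\chi_{cj}\chi_{cj'}$, recoupling to $L=0$ and $S=2$ gives

$$
p_{jj'}=\frac{2-\delta_{jj'}}{3}\,(2j+1)(2j'+1)\begin{Bmatrix}j&j'&2\\1&1&1\end{Bmatrix}^2 .
$$

The squared $6j$ symbols are $1/15$, $1/36$, $1/20$ and $7/300$, in the order of Tab. I.

Two other blocks below 7.12 GeV have $C\neq0$, both with $\ell=2$.

The first is $J/\psi\psi(2S,1D)$. In the $L=0$ state the $1^3D_j$ levels appear with the statistical weights $3:5:7$. Their mass variance, including the mixing with $2^3S_1$, gives $w\simeq28$ MeV.

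The second is $\chi_c\chi_c$. The spin-orbit and tensor parts of the $\chi_{cJ}$ mass operator have the statistical variances $v_1=1629.5$ MeV$^2$ and $v_2=331.2$ MeV$^2$. In an $L=0$ state the two internal orbital momenta couple to $\Lambda=\ell$, and rotational invariance of the orbital wave function gives

$$
w^2=2\sum_{k=1,2}v_k\,\big[1+c_k(\Lambda)\,c_k(2)\big].
$$

Here $c_k(\Lambda)$ is the normalized rank-$k$ correlation of two unit angular momenta coupled to $\Lambda$. Its values are $c_1(0)=-1$, $c_2(0)=1$, $c_1(2)=1/2$ and $c_2(2)=1/10$. For $\ell=0$ this gives $w=48.6$ MeV, in agreement with Eq. (11) and Tab. I. For $\ell=2$ it gives $w=68.9$ MeV, which sets $w_0$.
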